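\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\hgt}{ht}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[Exceptional minimal sets of positive measure]{Exceptional minimal sets of positive measure for random piecewise affine interval homeomorphisms}
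\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two piecewise affine homeomorphisms of the interval, each with finitely many pieces, whose stationary measure is supported on a minimal Cantor set of positive Lebesgue measure. Thus the Ghys--Sullivan conjecture on exceptional minimal sets fails for finitely generated semigroups of piecewise affine homeomorphisms. The companion statement, that minimality implies ergodicity, fails in this class as well. For groups of piecewise affine circle homeomorphisms, we prove Hector's conjecture on the finiteness of the number of orbits of gaps and bound the number of ergodic components.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finitely generated group or semigroup of one-dimensional homeomorphisms may have a minimal invariant Cantor set, which is then called an \emph{exceptional minimal set}. Two conjectures of Ghys and Sullivan predict that, for groups of $C^2$ circle diffeomorphisms, such a set has Lebesgue measure zero and every minimal action is ergodic with respect to the Lebesgue measure. A related conjecture of Hector asserts that the gaps of an exceptional minimal set form finitely many orbits (see \cite[Questions~14, 15 and~17]{navas}). Deroin, Kleptsyn and Navas proved the first two conjectures under a condition on non-expandable points \cite{DKN1}, and established both statements on exceptional minimal sets for real-analytic groups \cite{DKN2}. Recently, Czudek \cite{czudek} proved the two conjectures of Ghys and Sullivan for $C^2$ actions of Thompson's group $T$. Some regularity is necessary, as shown by Bowen's $C^1$ horseshoe of positive measure \cite{bowen}.

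In random dynamics the relevant object is a semigroup, and its minimal set appears as the support of the stationary measure. Alsed\`a and Misiurewicz \cite{AM} introduced random systems of two interval homeomorphisms $f_- < \id < f_+$ with one break point each, and conjectured that their stationary measures are typically singular. Bara\'nski and \'Spiewak \cite{BS1} proved singularity for a class of such systems with resonant boundary derivatives, by showing that the support is an exceptional minimal set of dimension smaller than $1$ (see \cite{BS2} for non-resonant parameters). They pointed out the connection with the Ghys--Sullivan conjecture. This leads to the question whether an exceptional minimal set of a piecewise affine random system must always have measure zero.

The same question is classical for iterated function systems. Peres and Solomyak \cite{PS} asked whether a self-similar set can have positive measure and empty interior. This is impossible under the open set condition or the weak separation property \cite{schief,zerner}. Cs\"ornyei, Jordan, Pollicott, Preiss and Solomyak \cite{CJPPS} found an example in the plane, but their construction relies on a fibered structure which has no counterpart on the line.

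In this paper we show that the question for piecewise affine systems has a negative answer. There exist two piecewise affine homeomorphisms $f_- < \id < f_+$ of $[0,1]$ whose stationary measure is supported on a minimal Cantor set of positive Lebesgue measure (Theorem~\ref{thm:main}). Near the endpoints they coincide with one of the systems studied in \cite{BS1}. To our knowledge, this is the first exceptional minimal set of positive measure generated by finitely many one-dimensional homeomorphisms with finitely many affine pieces. The same construction gives a minimal semigroup of piecewise affine circle homeomorphisms which is not ergodic (Theorem~\ref{thm:nonergodic}). This should be compared with the ergodicity of expanding minimal $C^{1+\alpha}$ semigroup actions on the circle \cite{BFMS}. Finally, we prove Hector's conjecture for piecewise affine groups (Theorem~\ref{thm:groups}).

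Let us describe the construction. We start with two similarities $\phi_a$, $\phi_b$ whose ratio is the reciprocal of the tribonacci number, so that $\phi_a\phi_b^3 = \phi_b\phi_a^3$. To each cylinder of this overlapping system we attach an integer, called its \emph{height}. Along the expansion of a Lebesgue-typical point the height drifts upwards, but inside any cylinder it can be driven down arbitrarily far. Removing the cylinders of very negative height therefore leaves a nowhere dense set of positive measure. The difficulty is to generate such a set by finitely many maps, which have no access to an unbounded counter. The key observation is that the exact overlap, combined with fourteen replacements of prefixes, connects any two words of the same height, provided the height does not drop too low along them.

Several known ideas lie behind this. The overlaps of the tribonacci system are well understood (see e.g.~\cite{feng}). The way in which finitely many partial maps produce identifications at all scales is modelled on the systems of isometries of thin type \cite{levitt,dynnikov}, and our one-sided induction on the height is in the spirit of the Bieri--Neumann--Strebel criterion \cite{BNS}. Obtaining positive measure from a drift is the mechanism of wild attractors \cite{BKNS}. The proof of Theorem~\ref{thm:groups} is a dimension count, similar to those of Katok \cite{katok} and Sullivan \cite{sullivan}.

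The paper is organized as follows. The results are stated in Section~\ref{sec:main_results}, and Section~\ref{sec:prelim} collects the facts we need on stationary measures and cylinders. The main construction is carried out in Section~\ref{sec:aux}. Theorems~\ref{thm:main}, \ref{thm:nonergodic} and~\ref{thm:groups} are proved in Sections~\ref{sec:proof-main}, \ref{sec:proof-nonergodic} and~\ref{sec:proof-groups}, respectively.

\section{Main results}\label{sec:main_results}

Throughout the paper, a \emph{piecewise affine} map of a compact interval or the circle is a continuous map with finitely many affine pieces. Increasing always means strictly increasing.

\begin{defn}
Let $\FF$ be a finite family of maps of a space $X$ into itself, and let $\langle\FF\rangle$ be the set of all their finite compositions, including the identity. The \emph{orbit} of $x \in X$ is the set $\{G(x) : G \in \langle\FF\rangle\}$. A set $A \subset X$ is \emph{invariant} if $f(A) \subset A$ for every $f \in \FF$. The family $\FF$ is \emph{minimal} in an invariant set $A$ if the orbit of every point of $A$ is dense in $A$.
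\end{defn}

\begin{defn}
Let $f_-, f_+$ be increasing piecewise affine homeomorphisms of $[0,1]$, chosen with probabilities $p_-, p_+ > 0$, where $p_- + p_+ = 1$. A Borel probability measure $\mu$ on $[0,1]$ is \emph{stationary} if
\[
\mu = p_-\,(f_-)_*\mu + p_+\,(f_+)_*\mu.
\]
The \emph{Lyapunov exponents} at the endpoints are
\[
\chi(x) = p_- \ln f_-'(x) + p_+ \ln f_+'(x), \qquad x = 0, 1.
\]
\end{defn}

If $f_- < \id < f_+$ on $(0,1)$ and both exponents are positive, then exactly one stationary measure gives no mass to $\{0,1\}$ (see Theorem~\ref{thm:stationary}). We call it \emph{the} stationary measure of the system. Our main result is the following.

\begin{thm}\label{thm:main}
For every $\varepsilon > 0$ there exist increasing piecewise affine homeomorphisms $f_-, f_+$ of $[0,1]$ and an invariant Cantor set $\Lambda \subset [0,1]$, such that
\[
\Leb(\Lambda) > 1 - \varepsilon
\]
and the following statements hold.
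\begin{enumerate}[\rm (a)]
\item We have $f_-(x) < x < f_+(x)$ for $x \in (0,1)$, and
\[
f_-'(0) = f_+'(1) = \frac12, \qquad f_+'(0) = f_-'(1) = 4.
\]
\item The closure of the orbit of every $x \in (0,1)$ contains $\Lambda$. In particular, the system is minimal in $\Lambda \cap (0,1)$.
\item For all probabilities $p_-, p_+ \in (1/3, 2/3)$, the Lyapunov exponents are positive and the stationary measure $\mu$ satisfies $\supp\mu = \Lambda$.
\end{enumerate}
\end{thm}

\begin{rem}
The system with the same boundary derivatives and one break point per map is a symmetric $(2:1)$-resonant system of disjoint type in the sense of \cite{BS1}. It is shown there that the support of its stationary measure has dimension $\log_2\frac{1+\sqrt5}{2} \approx 0.694$.
\end{rem}

The second result shows that minimality does not imply ergodicity. We normalize the Lebesgue measure on the circle to have total mass $1$.

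\begin{thm}\label{thm:nonergodic}
There exists a finite family of orientation-preserving piecewise affine homeomorphisms of the circle, which is minimal in the whole circle and has an open invariant set $U$ with $0 < \Leb(U) < 1$.
\end{thm}

The last result concerns groups. Recall that a group of orientation-preserving circle homeomorphisms without finite orbits has a unique minimal set $\Lambda$. This set is the circle or a Cantor set, and is contained in every non-empty closed invariant set (see \cite[Proposition~5.6]{ghys}). The components of $\Sone \setminus \Lambda$ are called \emph{gaps}. By the number of \emph{ergodic components} of $\Lambda$ we mean the supremum of the numbers of pairwise disjoint measurable subsets of $\Lambda$ which have positive Lebesgue measure and are invariant under the group.

\begin{thm}\label{thm:groups}
Suppose that orientation-preserving piecewise affine circle homeomorphisms $s_1, \ldots, s_m$ generate a group without finite orbits, and let $\Lambda$ be its minimal set. Let $P$ be a finite set such that, for every $i$, the set $P \cap s_i^{-1}(P)$ is non-empty and contains all break points of $s_i$. Then the number of orbits of gaps and the number of ergodic components of $\Lambda$ add up to at most $\# P$. In particular, both numbers are finite.
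\end{thm}

\begin{rem}
The following questions are not settled here. The Cantor set in Theorem~\ref{thm:main} is not invariant under the inverse maps, and we do not know whether an exceptional minimal set of a piecewise affine \emph{group} can have positive measure. Our maps have break points and are not contractions, so they give no answer for smooth semigroups or to the question of Peres and Solomyak. We also do not decide whether the measure $\mu$ in Theorem~\ref{thm:main} is singular.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $I = [0,1]$ and denote by $\inter A$ the interior of a set $A$ in $\R$. A \emph{word} is a finite, possibly empty, sequence of the letters $a$, $b$. The length of a word $u$ is denoted by $|u|$. Every word is counted among its own prefixes.
\end{notation}

\subsection*{Stationary measures}

We use the following known result, see \cite{GH} and \cite[Section~3]{BS1}.

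\begin{thm}\label{thm:stationary}
Let $f_-, f_+$ be increasing piecewise affine homeomorphisms of $[0,1]$ with $f_- < \id < f_+$ on $(0,1)$, and suppose $\chi(0), \chi(1) > 0$. Then there is a unique stationary measure $\mu$ with $\mu(\{0,1\}) = 0$. If a non-empty set $X \subset (0,1)$ is invariant and closed in $(0,1)$, then $\mu(X) = 1$.
\end{thm}

\subsection*{Cylinders and their overlaps}

Let $\lambda \approx 0.5437$ be the real solution of $\lambda + \lambda^2 + \lambda^3 = 1$, and set
\[
\phi_a(x) = \lambda x, \qquad \phi_b(x) = \lambda x + 1 - \lambda.
\]
For a word $u = u_1 \cdots u_n$ let
\[
\phi_u = \phi_{u_1} \circ \cdots \circ \phi_{u_n}, \qquad I_u = \phi_u(I).
\]
The intervals $I_u$ are called \emph{cylinders}. As $I = I_a \cup I_b$, every non-degenerate subinterval of $I$ contains a cylinder. Since $2\lambda - 1 = \lambda^4$, we have
\begin{equation}\label{eq:overlap}
I_a \cap I_b = [1-\lambda, \lambda] = I_{abbb} = I_{baaa}, \qquad \phi_{abbb} = \phi_{baaa}.
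\end{equation}
Moreover, $\lambda + \lambda^2 < 1$ gives
\begin{equation}\label{eq:disjoint}
I_a \cap I_{bb} = I_{aa} \cap I_b = \emptyset.
\end{equation}
We write $u \sim v$ if $v$ is obtained from $u$ by finitely many replacements of a subword $abbb$ by $baaa$ or conversely. In this case $|u| = |v|$ and $\phi_u = \phi_v$. The next two lemmas say that the relation $\sim$ accounts for all inclusions and intersections of cylinders.

\begin{lem}\label{lem:inclusion}
If $I_u \subset I_v$, then $u \sim vs$ for some word $s$.
\end{lem}
\begin{proof}
We use induction on $|u|$. The claim is trivial if $v$ is empty, so assume that it is not. Then $u$ is non-empty as well. If $u$ and $v$ begin with the same letter, we cancel it and apply the induction hypothesis.

Otherwise, by symmetry, let $u = au'$ and $v = bv'$. Then $I_u \subset I_a \cap I_b = I_{abbb}$, so $I_{u'} \subset I_{bbb}$. By induction, $u' \sim bbbt$ for some word $t$, and hence $u \sim baaat$. Now $I_{aaat} \subset I_{v'}$ and $|aaat| = |u| - 1$. Using the induction hypothesis again, we get $aaat \sim v's$ for some $s$, so $u \sim vs$.
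\end{proof}

\begin{lem}\label{lem:neighbours}
If $|u| = |v|$ and $I_u \cap I_v \neq \emptyset$, then, after possibly exchanging $u$ and $v$, we have $ub^k \sim va^k$ for some $k \in \{0,1,2,3\}$.
\end{lem}
\begin{proof}
We use induction on the length, taking $k = 0$ for the empty words. Suppose $I_{uc} \cap I_{vd} \neq \emptyset$, where $|u| = |v|$ and $c, d$ are letters. Then $I_u \cap I_v \neq \emptyset$, so we may assume $ub^k \sim va^k$. In particular,
\[
I_u \cap I_v = I_{ub^k} = I_{va^k}.
\]
If $k = 0$, then $u \sim v$. The assertion for $uc$, $vd$ holds with the exponent $0$ if $c = d$, and with the exponent $3$ if $c \neq d$. If $k \geq 2$, then \eqref{eq:disjoint} forces $c = b$ and $d = a$, and the assertion holds with the exponent $k-1$.

Let $k = 1$, that is, $ub \sim va$. For $(c,d) = (b,a)$ the assertion holds with the exponent $0$. For $(c,d) = (a,a)$ and $(c,d) = (b,b)$ it follows, respectively, from
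\[
(ua)bbb \sim (ub)aaa \sim (va)aaa, \qquad (ub)bbb \sim (va)bbb \sim (vb)aaa.
\]
Finally, the case $(c,d) = (a,b)$ does not occur. Indeed, a common point of $I_{ua}$ and $I_{vb}$ would lie in $I_{ub} = I_{va}$. By \eqref{eq:overlap}, it would then belong both to $\phi_{ub}(I_{aaa})$ and to $\phi_{va}(I_{bbb}) = \phi_{ub}(I_{bbb})$, contrary to \eqref{eq:disjoint}.
\end{proof}

\section{An auxiliary system}\label{sec:aux}

Theorems~\ref{thm:main} and~\ref{thm:nonergodic} will be deduced from the following proposition, whose proof occupies this section. Set
\[
\alpha = a^4, \qquad \beta = b^4, \qquad w = ab^5.
\]
Note that $I_\alpha$ lies strictly to the left of $I_\beta$, and $I_w \subset (0,1)$.

\begin{prop}\label{prop:aux}
There exist a finite family $\GG$ of increasing piecewise affine maps $I \to I$, containing $\phi_\alpha$, $\phi_\beta$, $\phi_w$, and sets $K, E \subset I$ with the following properties.
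\begin{enumerate}[\rm (a)]
\item The set $K$ is non-empty, compact, nowhere dense and invariant under $\GG$.
\item The set $E$ has positive Lebesgue measure and is contained in the closure of the orbit of every point of $I$. In particular, $E \subset K$.
\item For every non-degenerate interval $J \subset I$ there is $G \in \langle\GG\rangle$ with $G(J) \supset I_{ab}$.
\end{enumerate}
\end{prop}

\subsection*{Heights}

We let words act on $\Z$ on the right, so that $n \cdot (uv) = (n \cdot u) \cdot v$. The action of the letters is defined by the first two rows of the table below. The remaining rows are computed from these two.
\begin{equation}\label{eq:table}
\begin{array}{l|rrrr}
n \bmod 4 & 0 & 1 & 2 & 3\\ \hline
n \cdot a - n & 1 & 1 & 5 & 1\\
n \cdot b - n & 3 & -5 & 3 & 7\\ \hline
n \cdot aaa - n & 7 & 7 & 7 & 3\\
n \cdot bbb - n & 13 & 5 & 1 & 5\\
n \cdot abbb - n & 6 & 2 & 10 & 14\\
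n \cdot baaa - n & 6 & 2 & 10 & 14
\end{array}
\end{equation}

\begin{defn}
The \emph{height} of a word $u$ is the integer $\hgt(u) = 0 \cdot u$.
\end{defn}

\begin{lem}\label{lem:height}
For all $n \in \Z$ and all words $u, v$ the following statements hold.
\begin{enumerate}[\rm (a)]
\item We have $(n+4) \cdot u = n \cdot u + 4$. Modulo $4$, the letter $a$ adds $1$ and the letter $b$ subtracts $1$. In particular, every word acts as a bijection of $\Z$.
\item If $u \sim v$, then $n \cdot u = n \cdot v$.
\item We have $\sum_{j=0}^3 (j \cdot u - j) = 8|u|$. If $|u|$ is odd, then $n \cdot u^4 = n + 8|u|$.
\item If $4$ divides $n$, then $n \cdot a = n+1$ and $n \cdot ab = n - 4$.
\item We have $n < n \cdot a \leq n + 5$ and $n < n \cdot bbb \leq n + 13$.
\end{enumerate}
\end{lem}
\begin{proof}
The assertions (a), (b), (d) and (e) are read off from \eqref{eq:table}. The first part of (c) holds because each letter permutes the residues modulo $4$, and each of the first two rows sums to $8$. If $|u|$ is odd, then $u$ shifts the residues by $\pm 1$. Hence $n, n \cdot u, n \cdot u^2, n \cdot u^3$ represent all four residues, which gives the second part.
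\end{proof}

\begin{rem}
The table has a simple origin. When $a$ and $b$ act on $\Z/4\Z$ by $\pm 1$, both words $abbb$ and $baaa$ visit every residue exactly once. Therefore, any weighted count of the visits is compatible with $\sim$. Our heights correspond to the weights $(-2,-2,6,6)$, corrected by a coboundary so that Lemma~\ref{lem:height}(e) holds.
\end{rem}

\subsection*{Construction of the set \boldmath $K$}

For $L > 0$ define
\[
K_L = I \setminus \bigcup_{\hgt(t) < -L} \inter I_t.
\]
This is a compact set containing $0$. It is nowhere dense. Indeed, by Lemma~\ref{lem:height}(a) and (d), any word can be prolonged to a word of arbitrarily low height, by appending at most three letters $a$ and then a power of $ab$.

\begin{lem}\label{lem:invariance}
Suppose that $\hgt(v) - \hgt(u)$ is a non-negative multiple of $4$. Then
\[
\phi_v \circ \phi_u^{-1}(K_L \cap I_u) \subset K_L
\]
for every sufficiently large $L$.
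\end{lem}
\begin{proof}
First, we check that the heights of the words $t$ for which $I_t$ contains an endpoint of $I_v$ are bounded from below. Such an endpoint also belongs to $I_{t'}$, where $t'$ is the prefix of length $|t|$ of one of the infinite sequences $vaaa\cdots$ or $vbbb\cdots$. A letter changes the height by at most $7$, so Lemmas~\ref{lem:neighbours} and~\ref{lem:height}(b) give $|\hgt(t) - \hgt(t')| \leq 42$. The heights of the words $t'$ are bounded from below by Lemma~\ref{lem:height}(c).

Take $L$ so large that all these words $t$ have height at least $-L$. Let $x \in I_u$ and suppose that $y = \phi_v \circ \phi_u^{-1}(x)$ is not in $K_L$. Then $y \in \inter I_t$ for a word $t$ with $\hgt(t) < -L$. The interval $I_t$ meets $I_v$ and contains neither of its endpoints, so $I_t \subset I_v$. By Lemma~\ref{lem:inclusion}, we have $t \sim vs$ for some $s$. Consequently, $x \in \inter I_{us}$ and, by Lemma~\ref{lem:height}(a) and (b),
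\[
\hgt(us) \leq \hgt(vs) = \hgt(t) < -L.
\]
Hence $x \notin K_L$.
\end{proof}

\subsection*{Construction of the maps}

The map $\phi_v \circ \phi_u^{-1}$ has to be extended from $I_u$ to $I$. The endpoints of $I_u$ may be accumulated by $K_L$ from outside, so this requires some care. We use the fact that near these endpoints one can raise the height while keeping the map continuous.

\begin{lem}\label{lem:extension}
Suppose that $\hgt(u) = \hgt(v)$ and that each of the words $u, v$ contains both letters. Then for every sufficiently large $L$ there is an increasing piecewise affine map $g_{u,v} \colon I \to I$ such that
\[
g_{u,v} \circ \phi_u = \phi_v \quad \text{on } I, \qquad g_{u,v}(K_L) \subset K_L.
\]
\end{lem}
\begin{proof}
Set $g_{u,v} = \phi_v \circ \phi_u^{-1}$ on $I_u$. By Lemma~\ref{lem:invariance}, it maps $K_L \cap I_u$ into $K_L$ for large $L$. We extend it to the right of the point $z = \phi_u(1)$.

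Write $u = u'ab^k$ and $v = v'ab^l$ with $k, l \geq 0$. Since $\phi_b(1) = 1$ and $\phi_a(1) = \lambda$, we have
\[
z = \phi_{u'}(\lambda) \in \inter I_{u'}, \qquad \phi_v(1) = \phi_{v'}(\lambda) < 1.
\]
By \eqref{eq:overlap}, the point $\lambda$ is fixed by $\phi_{baa}$, because
\[
\phi_{baa}(\lambda) = \phi_{baaa}(1) = \phi_{abbb}(1) = \lambda.
\]
The word $baa$ adds $1$ to the height modulo $4$, and its fourth power adds $24$. So we can choose $n$ such that, for $v'' = v'(baa)^n$, the difference $\hgt(v'') - \hgt(u')$ is a non-negative multiple of $4$. The increasing affine map
\[
\psi = \phi_{v''} \circ \phi_{u'}^{-1}
\]
satisfies $\psi(z) = \phi_v(1)$. Next, choose $m$ such that
\[
\theta = \phi_\beta^m
\]
satisfies $\theta(0) > \phi_v(1)$. Note that $\hgt(\beta^m) = 8m$ and the empty word has height $0$. By Lemma~\ref{lem:invariance}, for all large $L$ we have
\[
\psi(K_L \cap I_{u'}) \subset K_L, \qquad \theta(K_L) \subset K_L.
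\]

The maps $\psi$ and $\theta$ do not depend on $L$. Fix now a large $L$. As $K_L$ is nowhere dense, there are points $z < y < y' < 1$ such that
\[
[y,y'] \subset I_{u'} \setminus K_L, \qquad \psi(y) < \theta(0).
\]
Let $g_{u,v}$ be equal to $\psi$ on $[z,y]$, equal to $\theta$ on $[y',1]$, and affine on $[y,y']$. This extension is continuous and increasing, and maps $K_L \cap [z,1]$ into $K_L$.

The extension to the left of $\phi_u(0)$ is constructed in the same way, with the letters exchanged. Here we use the fixed point $1 - \lambda$ of $\phi_{abb}$, the fact that $abb$ subtracts $1$ from the height modulo $4$ while its fourth power adds $24$, and a power of $\phi_\alpha$ in place of $\theta$.
\end{proof}

Now we choose the pairs $(u,v)$. Call the words
\[
(ab)^4 b^k, \qquad (ab)^5 b^k, \qquad k \geq 0,
\]
\emph{standard}. For $k = 0,1,2,3$ their heights are, respectively,
\[
-16,\ -13,\ -6,\ -3 \qquad \text{and} \qquad -20,\ -17,\ -10,\ -7.
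\]
These eight numbers represent all residues modulo $8$, and increasing $k$ by $4$ increases the height by $8$. Hence different standard words have different heights, and every integer $n \geq -10$ is the height of a standard word. We denote the standard word of height $n$ by $S_n$. By definition,
\begin{equation}\label{eq:standard}
S_n b = S_{n \cdot b}.
\end{equation}
For $n \geq -4$, let $n^-$ be the integer with $n^- \cdot a = n$. We have $n^- \geq -9$, so $S_{n^-}$ is defined. Consider the fourteen pairs
\[
\PP = \{(ab, S_{-4})\} \cup \{(S_{n^-}a, S_n) : -4 \leq n \leq 8\}.
\]
The two words in each pair have the same height and begin with $ab$.

Fix $L$ so large that Lemma~\ref{lem:extension} applies to all these pairs, taken in both orders, and that $\phi_\alpha$, $\phi_\beta$, $\phi_w$ map $K_L$ into itself. The latter is possible by Lemma~\ref{lem:invariance}, since $\hgt(\alpha) = \hgt(\beta) = 8$ and $\hgt(w) = 4$. Define
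\[
K = K_L, \qquad \GG = \{\phi_\alpha, \phi_\beta, \phi_w\} \cup \{g_{u,v},\, g_{v,u} : (u,v) \in \PP\}.
\]
Then the assertion (a) of Proposition~\ref{prop:aux} holds.

\subsection*{Description of trajectories}

Let $\approx$ be the smallest equivalence relation on words which contains $\sim$ and satisfies $us \approx vs$ for every $(u,v) \in \PP$ and every word $s$. Clearly, $u \approx v$ implies $us \approx vs$ for every $s$. By the definition of $\GG$,
\begin{equation}\label{eq:realize}
u \approx v \quad \Longrightarrow \quad G \circ \phi_u = \phi_v \ \text{ on } I \ \text{ for some } G \in \langle\GG\rangle.
\end{equation}
The following lemma is the main step of the proof. It shows that the finitely many pairs in $\PP$ produce the analogous pairs at all greater heights.

\begin{lem}\label{lem:key}
We have $S_{n^-}a \approx S_n$ for every $n \geq -4$.
\end{lem}
\begin{proof}
For $n \leq 8$ this holds by the definition of $\PP$. Let $n \geq 9$ and assume that the claim is true for all integers in $[-4, n-1]$. Let $m$ be the integer with
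\[
m \cdot abbb = m \cdot baaa = n.
\]
By \eqref{eq:table}, we have $m \geq n - 14 \geq -5$, so $S_m$ is defined. Set
\[
n_1 = m \cdot a, \qquad n_2 = m \cdot ba, \qquad n_3 = m \cdot baa.
\]
Then $n = n_1 \cdot bbb = n_2 \cdot aa = n_3 \cdot a$. By Lemma~\ref{lem:height}(e), the numbers $n_1, n_2, n_3$ lie in $[n-13, n-1] \subset [-4, n-1]$. The induction hypothesis and \eqref{eq:standard} give
\[
S_m a \approx S_{n_1}, \qquad S_m ba = S_{m \cdot b}\, a \approx S_{n_2}, \qquad S_{n_2} a \approx S_{n_3}.
\]
Since $n_3 = n^-$, we conclude that
\[
S_{n^-} a \approx S_m baaa \sim S_m abbb \approx S_{n_1} bbb = S_n. \qedhere
\]
\end{proof}

\begin{defn}
A word is \emph{safe} if it begins with $ab$ and all its prefixes have height at least $-4$.
\end{defn}

The non-empty prefixes of $w$ have heights $1, -4, -1, 6, 9, 4$. Hence, for every $n \geq 1$, the word $w^n$ is safe and has height $4n$.

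\begin{lem}\label{lem:safe}
If $u$ is safe, then $u \approx S_{\hgt(u)}$.
\end{lem}
\begin{proof}
We use induction on $|u|$. For $u = ab$ the claim holds by the definition of $\PP$. Appending the letter $b$ preserves it by \eqref{eq:standard}. Appending the letter $a$ preserves it by Lemma~\ref{lem:key}.
\end{proof}

\begin{lem}\label{lem:orbit}
The orbit of every $x \in I$ under $\GG$ meets $I_u$ for every safe word $u$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:height}(a) and (c), there are $k, n \geq 1$ with $\hgt(ub^k) = 4n$. Lemma~\ref{lem:safe} and \eqref{eq:standard} give
\[
ub^k \approx S_{4n} \approx w^n.
\]
By \eqref{eq:realize}, there is $G \in \langle\GG\rangle$ with $G(\phi_w^n(x)) = \phi_{ub^k}(x) \in I_u$.
\end{proof}

\subsection*{Lebesgue measure}

It remains to check that the safe cylinders carry positive measure.

\begin{lem}\label{lem:measure}
There is a set $E \subset I$ of positive Lebesgue measure, every point of which lies in $I_u$ for arbitrarily long safe words $u$.
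\end{lem}
\begin{proof}
For $x \in I$, let $d(x) = a$ if $x < 1 - \lambda$ and $d(x) = b$ otherwise. Define $T \colon I \to I$ by $T(x) = \phi_{d(x)}^{-1}(x)$, and let
\[
u_n(x) = d(x)\, d(Tx) \cdots d(T^{n-1}x).
\]
Then $x \in I_{u_n(x)}$ for every $n$. The map $T$ has two affine branches of slope $1/\lambda > 1$, so it preserves an absolutely continuous probability measure $\nu$ \cite{LY}. The skew product
\[
I \times \Z/4\Z \to I \times \Z/4\Z, \qquad (x, j) \mapsto (Tx,\ j \cdot d(x) \bmod 4),
\]
preserves the product of $\nu$ and the uniform measure. Apply the Birkhoff Ergodic Theorem to the function $(x,j) \mapsto j \cdot d(x) - j$, which is well defined by Lemma~\ref{lem:height}(a). We obtain that, for $\nu$-almost every $x$, the four limits
\[
\lim_{n \to \infty} \frac{j \cdot u_n(x) - j}{n}, \qquad j = 0,1,2,3,
\]
exist. By Lemma~\ref{lem:height}(c), their sum equals $8$, so at least one of them is positive. Consequently, there are $j \in \{0,1,2,3\}$, $M > 0$ and a set $E_0$ of positive Lebesgue measure, such that
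\[
j \cdot u_n(x) \geq -M \qquad \text{for all } x \in E_0 \text{ and } n \geq 0.
\]
For large $m$, the word $p = w^m a^j$ is safe, and $\hgt(p) - j$ is a multiple of $4$ greater than $M$. Then
\[
\hgt(p\,u_n(x)) = j \cdot u_n(x) + \hgt(p) - j > 0
\]
for $x \in E_0$ and $n \geq 0$, so all the words $p\,u_n(x)$ are safe. The set $E = \phi_p(E_0)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\rm\ref{prop:aux}]
The assertion (a) has already been checked, and (b) follows from Lemmas~\ref{lem:orbit} and~\ref{lem:measure}.

To show (c), take a cylinder $I_t \subset J$. For large $n$ the word $w^n t$ is safe. Append to it at most three letters $a$, so that its height becomes divisible by $4$. Then append copies of $ab$ until the height is equal to $-4$. By Lemma~\ref{lem:height}(d) and (e), the resulting word $u$ is safe, so $u \approx S_{-4} \approx ab$. By \eqref{eq:realize}, some $G \in \langle\GG\rangle$ maps $I_u$ onto $I_{ab}$. Since $I_u \subset \phi_w^n(J)$, we get $G \circ \phi_w^n(J) \supset I_{ab}$.
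\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Let $\GG = \{g_1, \ldots, g_k\}$, $K$ and $E$ be given by Proposition~\ref{prop:aux}. We encode the family $\GG$ in two homeomorphisms of the real line, and then transfer them to $(0,1)$.

\subsection*{Construction of the maps}

Consider the intervals $C_n = [2n, 2n+1]$, $n \in \Z$. We say that a map $F$ \emph{sends $C_n$ to $C_m$ by} $g \colon I \to I$, if $F(2n + x) = 2m + g(x)$ for $x \in I$. Define $F_-, F_+ \colon \R \to \R$ as follows.
\begin{itemize}
\item[--] The map $F_-$ sends $C_n$ to $C_{n-1}$ by the identity for $n \leq -1$. It sends $C_0$ and $C_1$ to $C_{-1}$ by $\phi_\alpha$ and $\phi_\beta$, respectively. It sends $C_n$ to $C_{n-2}$ by the identity for $n \geq 2$.
\item[--] For $n \leq -2$, the map $F_+$ sends $C_n$ to $C_{n+2}$, by $g_i$ if $n = -2i-2$ with $1 \leq i \leq k$, and by the identity otherwise. It sends $C_{-1}$ and $C_0$ to $C_1$ by $\phi_\alpha$ and $\phi_\beta$, respectively. It sends $C_n$ to $C_{n+1}$ by the identity for $n \geq 1$.
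\item[--] Both maps are affine on each interval $[2n+1, 2n+2]$, $n \in \Z$.
\end{itemize}
Since $I_\alpha$ lies strictly to the left of $I_\beta$, these are increasing homeomorphisms of $\R$ with finitely many break points. They satisfy $F_- < \id < F_+$ and
\begin{equation}\label{eq:ends}
\begin{aligned}
F_-(t) &= t - 2, &\quad F_+(t) &= t + 4 &\qquad &\text{for } t \text{ near } -\infty,\\
F_-(t) &= t - 4, &\quad F_+(t) &= t + 2 &\qquad &\text{for } t \text{ near } +\infty.
\end{aligned}
\end{equation}
By Proposition~\ref{prop:aux}(a), the set
\[
\widehat K = \bigcup_{n \in \Z} (2n + K)
\]
is non-empty, closed, nowhere dense and invariant under $\{F_-, F_+\}$.

\subsection*{The minimal set}

For $1 \leq i \leq k$, the composition
\[
F_- \circ F_+^{\,i} \circ F_- \circ F_+ \circ F_-^{2i}
\]
sends $C_{-2}$ to itself by $g_i$. Indeed, it passes through the intervals
\[
C_{-2} \to C_{-2i-2} \to C_{-2i} \to C_{-2i-1} \to C_{-1} \to C_{-2},
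\]
where the second step is by $g_i$ and all the other steps are by the identity.

Moreover, every orbit meets $C_{-2}$. To see this, apply $F_+$ to a given point until its image is at least $-2$, and then apply $F_-$ until the image is at most $1$. As $F_-(1) > -2$, the resulting point lies in $[-2,1]$. Now $F_+([-2,1]) \subset C_1$ and $F_-^2(C_1) \subset C_{-2}$.

By these two observations and Proposition~\ref{prop:aux}(b), the closure of every orbit contains $-4 + E$. Let $X$ be the intersection of the closures of all orbits. It is a closed invariant set with
\[
-4 + E \subset X \subset \widehat K.
\]
Thus $X$ is nowhere dense, has positive measure, and is contained in every non-empty closed invariant set. The non-isolated points of $X$ form such a set, since $X$ is uncountable and $F_\pm$ are homeomorphisms. Hence $X$ is perfect. By invariance, it is unbounded in both directions.

\subsection*{Conclusion}

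Let $\Phi \colon \R \to (0,1)$ be the homeomorphism which is affine on each interval $[2n, 2n+2]$ and satisfies
\[
\Phi(2n) =
\begin{cases}
2^{n-1} & \text{for } n \leq 0\\
1 - 2^{-n-1} & \text{for } n \geq 0
\end{cases}.
\]
Set $f_\pm = \Phi \circ F_\pm \circ \Phi^{-1}$ on $(0,1)$, $f_\pm(0) = 0$, $f_\pm(1) = 1$, and
\[
\Lambda = \Phi(X) \cup \{0,1\}.
\]
By \eqref{eq:ends}, we have $f_-(x) = x/2$ and $f_+(x) = 4x$ near $0$, while $f_-(x) = 1 - 4(1-x)$ and $f_+(x) = 1 - (1-x)/2$ near $1$. Therefore, $f_\pm$ have finitely many affine pieces and satisfy (a). The set $\Lambda$ is an invariant Cantor set of positive measure, and (b) holds by the definition of $X$.

The Lyapunov exponents are
\[
\chi(0) = (2p_+ - p_-)\ln 2, \qquad \chi(1) = (2p_- - p_+)\ln 2,
\]
so they are positive for $p_\pm \in (1/3, 2/3)$. By Theorem~\ref{thm:stationary}, we have $\supp\mu \subset \Lambda$. On the other hand, $\supp\mu$ is closed, invariant and meets $(0,1)$, so it contains $\Lambda$ by (b). This proves (c).

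Finally, let $\varepsilon \in (0,1)$. By the Lebesgue Density Theorem, there is a compact interval $J \subset (0,1)$ with $\Leb(\Lambda \cap J) > (1 - \varepsilon/2)\Leb(J)$. Conjugate the system by an increasing piecewise affine homeomorphism of $[0,1]$ which maps $J$ affinely onto $[\varepsilon/4, 1 - \varepsilon/4]$. This preserves (a)--(c), and the image of $\Lambda$ has measure greater than $(1 - \varepsilon/2)^2 > 1 - \varepsilon$. \qed

\section{Proof of Theorem~\ref{thm:nonergodic}}\label{sec:proof-nonergodic}

Let $\GG$ and $K$ be given by Proposition~\ref{prop:aux}. Regard $I$ as an arc of the circle $\Sone = \R/2\Z$, and extend every map from $\GG$ to an orientation-preserving homeomorphism of $\Sone$, affine on the arc $[1,2]$.

Choose an interval $Q = (y,y') \subset I_{ab} \setminus K$ with $0 < y < y' < 1$. For $\gamma \in \{\alpha, \beta\}$, let $h_\gamma$ be the orientation-preserving homeomorphism of $\Sone$ which is equal to $\phi_{\gamma\alpha}$ on $[y',1]$, equal to $\phi_{\gamma\beta}$ on $[0,y]$, and affine on each of the arcs $[1,2]$ and $[y,y']$. It is well defined, because $I_{\gamma\alpha}$ lies strictly to the left of $I_{\gamma\beta}$. We have
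\[
h_\gamma(K) \subset K, \qquad h_\gamma(\Sone \setminus Q) \subset I_\gamma.
\]
Since $I_\alpha \cap I_\beta = \emptyset$, it follows that
\begin{equation}\label{eq:cover}
h_\alpha(Q) \cup h_\beta(Q) = \Sone.
\end{equation}
Let $\FF = \GG \cup \{h_\alpha, h_\beta\}$. We show that the family of inverse maps
\[
\FF^{-1} = \{f^{-1} : f \in \FF\}
\]
has the required properties.

Let $J \subset \Sone$ be a non-empty open arc. As $I_w \subset (0,1)$, the extension of $\phi_w$ has slope greater than $1$ on $[1,2]$. Hence, the images of $J$ under its iterates cannot all stay in $[1,2]$, and one of them contains a non-degenerate subinterval of $I$. By Proposition~\ref{prop:aux}(c), there is $G \in \langle\FF\rangle$ with $G(J) \supset I_{ab} \supset Q$. By \eqref{eq:cover}, for every $x \in \Sone$ one of the points $(h_\alpha \circ G)^{-1}(x)$, $(h_\beta \circ G)^{-1}(x)$ lies in $J$. Thus $\FF^{-1}$ is minimal in $\Sone$.

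Since $K$ is invariant under $\FF$, the open set $U = \Sone \setminus K$ is invariant under $\FF^{-1}$. It is non-empty, and its complement has positive measure by Proposition~\ref{prop:aux}(b). \qed

\section{Proof of Theorem~\ref{thm:groups}}\label{sec:proof-groups}

Let $V$ be the subspace of $L^\infty(\Sone, \Leb)$ consisting of the functions which are invariant under the group and constant on every gap. It contains the indicator function of the union of any orbit of gaps, and the indicator function of any measurable invariant subset of $\Lambda$. Hence, it is enough to show that $\dim V \leq \# P$.

The set $\Sone \setminus P$ has $\# P$ components. Suppose that $u \in V$ has integral zero over each of them. We will prove that $u = 0$, which gives the required bound.

By assumption, there is a Lipschitz function $\xi \colon \Sone \to \R$ which vanishes on $P$ and satisfies $\xi' = u$ almost everywhere. Fix $i$ and a component $A$ of the complement of $P \cap s_i^{-1}(P)$, and let $p$ be the left endpoint of $A$. The map $s_i$ is affine on $A$, with some slope $c > 0$. Since $\xi(p) = \xi(s_i(p)) = 0$ and $u \circ s_i = u$, for $x \in A$ we have
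\[
\xi(s_i(x)) = \int_{s_i(p)}^{s_i(x)} u \, d\Leb = c \int_p^x u \, d\Leb = c\,\xi(x).
\]
Therefore, the zero set of $\xi$ is a non-empty closed set invariant under the group, so it contains $\Lambda$. It follows that $u = \xi' = 0$ almost everywhere on $\Lambda$. On every gap, $u$ is constant and has integral zero, because $\xi$ vanishes at the endpoints of the gap. Thus $u = 0$ almost everywhere. \qed

\end{document}
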